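\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\begin{document}

\title{Positive minors of Bj\"orner's matrix\\ and of its Eulerian analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $f$-vector of a simplicial $d$-polytope is the product of its $g$-vector and a matrix $M_d$. Bj\"orner conjectured, and Bj\"orklund and Engstr\"om proved, that $M_d$ has no negative minor. We show that the minor with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ is positive exactly when $i_r\le j_r\le d-2(k-r)$ for all $r$. We also extend their theorem beyond simplices: Pascal's triangle may be replaced by any totally nonnegative unitriangular matrix that satisfies Euler's relation, and the minors are polynomials with nonnegative coefficients in its parameters. As an application we find all possible pairs of sign patterns of $g(P)-g(Q)$ and $f(P)-f(Q)$ for simplicial polytopes $P$ and $Q$.
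\end{abstract}

\section{Introduction}

For a simplicial polytope $P$ of dimension $d$, write $f_j$ for the number of its $j$-dimensional faces. Put $f=(f_{-1},f_0,\dots,f_{d-1})$, where $f_{-1}=1$, and $\delta=\lfloor d/2\rfloor$. The numbers $h_i$ defined by
\[
\sum_{j=0}^d f_{j-1}t^j=\sum_{i=0}^d h_i\,t^i(1+t)^{d-i}
\]
satisfy the Dehn--Sommerville equations $h_i=h_{d-i}$. The $g$-vector of $P$ has entries $g_0=1$ and $g_i=h_i-h_{i-1}$ for $1\le i\le\delta$. By the $g$-theorem of Billera, Lee and Stanley \cite{BL,S}, the vectors that arise in this way are exactly the $M$-sequences of length $\delta+1$; see \cite[Chapter 8]{Z}.

There are therefore two $(\delta+1)\times(d+1)$ matrices with
\[
f=(h_0,\dots,h_\delta)\cdot H_d=g\cdot M_d .
\]
We number rows and columns from $0$, and we keep the column of $f_{-1}$, which is often left out. The entries of $M_d$ are then
\[
m_{ij}=\binom{d+1-i}{d+1-j}-\binom{i}{d+1-j}.
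\]
For example,
\[
H_4=\begin{pmatrix}1&4&6&4&2\\0&1&3&4&2\\0&0&1&2&1\end{pmatrix},
\qquad
M_4=\begin{pmatrix}1&5&10&10&5\\0&1&4&6&3\\0&0&1&2&1\end{pmatrix}.
\]

A matrix without negative minors is \emph{totally nonnegative}. Bj\"orner \cite{B} used the $2\times2$ minors of $M_d$ to compare the face numbers of two polytopes, and he conjectured that $M_d$ is totally nonnegative. Bj\"orklund and Engstr\"om \cite{BE} proved this with weighted lattice paths. Gal \cite{G} gave a second proof by factoring $M_d$, and he also treated the $\gamma$-vector. Chavez and Yamzon \cite{CY} determined which \emph{maximal} minors of $M_d$ vanish.

In this paper we strengthen the theorem of Bj\"orklund and Engstr\"om. Theorem~\ref{main} gives the sign of every minor, of every size, of both $M_d$ and $H_d$. It does so for weighted versions of these matrices, whose minors turn out to have nonnegative coefficients as polynomials in the weights. It also places $M_d$ and $H_d$ at the two ends of a sharp range: for $n\ge3$ the matrix with entries
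\[
\binom{n-i}{n-j}+c\binom{i}{n-j},\qquad 0\le i<n/2,\quad 0\le j\le n,
\]
is totally nonnegative if and only if $-1\le c\le1$. Theorem~\ref{euler} shows that the weights account for every totally nonnegative table of face numbers that obeys Euler's relation, and it gives a converse. Finally, Bj\"orner's comparison theorem concerns polytopes for which $g(P)-g(Q)$ changes sign at most once. Theorem~\ref{signs} says exactly which signs $f(P)-f(Q)$ can have, for every sign pattern of $g(P)-g(Q)$.

\section{Lattice paths and positive minors}

An \emph{array} is a family $\lambda=(\lambda_{m,l})_{0\le l\le m<n}$ of real numbers or indeterminates. It is \emph{symmetric} if $\lambda_{m,l}=\lambda_{m,m-l}$ for all $m$ and $l$. An array defines monic polynomials $R_{m,l}(t)$ of degree $m$, for $0\le l\le m\le n$, by
\begin{equation}\label{rec}
R_{m,m}=t^m,\qquad R_{m+1,l}=R_{m+1,l+1}+\lambda_{m,l}R_{m,l}.
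\end{equation}
If all $\lambda_{m,l}$ equal $1$, then $R_{m,l}=t^l(1+t)^{m-l}$.

Let $\Gamma_n$ be the planar graph with vertices $(m,l)$ for $0\le l\le m\le n$, \emph{horizontal} arcs $(m,l)\to(m,l+1)$ and \emph{vertical} arcs $(m+1,l)\to(m,l)$. We call $m$ the \emph{level} and $l$ the \emph{column} of the vertex $(m,l)$. When the arcs carry weights, a path or a family of paths is weighted by the product over its arcs. The recursion (\ref{rec}) and the graph $\Gamma_n$ are taken from Br\"and\'en and Saud Maia Leite \cite{BS}, who use them to define generalized $h$-vectors. Our main observation is that, for a symmetric array, adding a multiple of $R_{n,n-i}$ to $R_{n,i}$ amounts to changing the weight of one arc on each level.

Let $F_n(c)$ be the $(n+1)\times(n+1)$ matrix whose row $i$ lists the coefficients of $1,t,\dots,t^n$ in
\[
R_{n,i}+cR_{n,n-i}\quad\text{if }2i<n,\qquad\qquad R_{n,i}\quad\text{if }2i\ge n.
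\]
Let $M_d^\lambda$ and $H_d^\lambda$ be the submatrices of $F_{d+1}(-1)$ and $F_d(1)$, respectively, with rows $0,\dots,\delta$ and columns $0,\dots,d$. When all $\lambda_{m,l}$ equal $1$, these are $M_d$ and $H_d$. The rows and columns of a minor are always written $i_1<\dots<i_k$ and $j_1<\dots<j_k$.

\begin{theorem}\label{main}
Let $\lambda$ be a symmetric array.
\begin{enumerate}
\item[(a)] Every minor of $F_n(c)$ is a polynomial with nonnegative integer coefficients in $1+c$, $1-c$ and the $\lambda_{m,l}$. In particular, every minor of $M_d^\lambda$ or $H_d^\lambda$ is a polynomial with nonnegative integer coefficients in the $\lambda_{m,l}$.
\item[(b)] Let all $\lambda_{m,l}$ be positive. A minor of $M_d^\lambda$ or $H_d^\lambda$ is positive if
\begin{equation}\label{crit}
i_r\le j_r\le d-2(k-r)\qquad\text{for }r=1,\dots,k,
\end{equation}
and is zero otherwise.
\item[(c)] Let all $\lambda_{m,l}$ be positive and let $n\ge3$. If $|c|<1$, a minor of $F_n(c)$ is positive exactly when $i_r\le j_r$ for all $r$. If $|c|>1$, the first two rows of $F_n(c)$ contain a negative minor.
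\end{enumerate}
\end{theorem}

\begin{proof}
Call the vertex $(m,l)$ \emph{left} if $2l<m$. On each level $m\ge1$ exactly one horizontal arc goes from a left vertex to a vertex that is not left. We call this arc \emph{central}. Put $c_m=(-1)^{n-m}c$. Give the central arc on level $m$ the weight $1+c_m$, the other horizontal arcs the weight $1$, and the vertical arc $(m+1,l)\to(m,l)$ the weight $\lambda_{m,l}$. Define
\[
\Phi_{m,l}=\begin{cases}R_{m,l}+c_mR_{m,m-l}&\text{if }2l<m,\\ R_{m,l}&\text{if }2l\ge m.\end{cases}
\]
We claim that, for $0\le l\le m<n$,
\begin{equation}\label{fold}
\Phi_{m+1,l}=\omega\,\Phi_{m+1,l+1}+\lambda_{m,l}\Phi_{m,l},
\end{equation}
where $\omega$ is the weight of the arc $(m+1,l)\to(m+1,l+1)$.

If $2l>m$, this is (\ref{rec}). If $2l=m$, then $m+1-l=l+1$, and (\ref{fold}) follows by adding $c_{m+1}R_{m+1,l+1}$ to both sides of (\ref{rec}). For the remaining cases we use the symmetry of $\lambda$, which turns (\ref{rec}) at the index $m-l$ into
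\begin{equation}\label{mirror}
R_{m+1,m+1-l}=R_{m+1,m-l}-\lambda_{m,l}R_{m,m-l}.
\end{equation}
Let $2l<m$. Multiplying (\ref{mirror}) by $c_{m+1}=-c_m$ and adding (\ref{rec}) gives
\[
\Phi_{m+1,l}=\bigl(R_{m+1,l+1}+c_{m+1}R_{m+1,m-l}\bigr)+\lambda_{m,l}\Phi_{m,l}.
\]
If $2l\le m-2$, the bracket is $\Phi_{m+1,l+1}$ and $\omega=1$. If $2l=m-1$, then $m-l=l+1$, the bracket is $(1+c_{m+1})\Phi_{m+1,l+1}$, and the arc is central. This proves (\ref{fold}).

Since $\Phi_{j,j}=t^j$, it follows that the coefficient of $t^j$ in $\Phi_{m,l}$ is the total weight of the paths from $(m,l)$ to $(j,j)$. So the entry $(i,j)$ of $F_n(c)$ is the total weight of the paths from $(n,i)$ to $(j,j)$. We now apply the lemma of Lindstr\"om \cite{L} and Gessel and Viennot \cite{GV}.

\begin{lemma}\label{lgv}
Let a finite acyclic directed graph with weighted arcs be drawn without crossings in a disc. Suppose that the vertices $p_1,\dots,p_k,q_k,\dots,q_1$ lie on the boundary in this cyclic order, where $p_1=q_1$ and $p_k=q_k$ are allowed. Then the matrix of total weights of paths from $p_r$ to $q_s$ has determinant equal to the total weight of the families of vertex-disjoint paths that join $p_r$ to $q_r$ for each $r$.
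\end{lemma}

The vertices $(n,i)$ and $(j,j)$ lie on two sides of the triangle $\Gamma_n$ in the required order, and (a) follows.

For (b), note that $c_m=(-1)^{d-m}$ for both matrices. The central arc on level $m$ therefore has weight $2$ if $m\equiv d\pmod 2$, and weight $0$ otherwise. Delete the arcs of weight $0$. We must show that disjoint paths from $(n,i_r)$ to $(j_r,j_r)$ exist if and only if (\ref{crit}) holds.

Suppose that they exist. The column never decreases along a path, so $i_r\le j_r$. For the upper bound we look for a bottleneck, as Chavez and Yamzon \cite{CY} did in the graph of \cite{BE}. Put $\varepsilon=d-2\delta$, and call the vertices $(2p+\varepsilon,p)$, $0\le p\le\delta$, \emph{gates}. Each of our paths starts at a left vertex or a gate, and it ends at a vertex that is not left. An arc from a left vertex to one that is not left has one of the forms
\[
\begin{array}{ll}
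(2p+1,p)\to(2p,p),&\\
(2p+1,p)\to(2p+1,p+1)&\text{with $d$ odd},\\
(2p,p-1)\to(2p,p)&\text{with $d$ even}.
\end{array}
\]
In each case one of its ends is a gate, so every path visits a gate. The gates lie on the distinct levels $d,d-2,d-4,\dots$. Hence one of the $k-r+1$ paths that end on the levels $j_r,\dots,j_k$ visits a gate on a level at most $d-2(k-r)$. The level never increases along a path, so $j_r\le d-2(k-r)$.

Conversely, assume (\ref{crit}) and put $m_r=d-2(k-r)$. Let the $r$th path consist of the three straight segments
\[
(n,i_r)\to\dots\to(m_r,i_r)\to\dots\to(m_r,j_r)\to\dots\to(j_r,j_r).
\]
Since $m_r\equiv d\pmod2$, it uses no deleted arc. Let $r<s$. The last segment of path $s$ lies in column $j_s$, which path $r$ does not reach. Every other vertex of path $s$ has column greater than $i_r$ and level greater than $m_r$, whereas every vertex of path $r$ has column $i_r$ or level at most $m_r$. The paths are thus disjoint, and (b) is proved.

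If $|c|<1$, all arcs have positive weight. The condition $i_r\le j_r$ is still necessary, and the same construction with $m_r=j_r$ shows that it is sufficient. Finally, for $n\ge3$ we have $\Phi_{n,0}-\Phi_{n,1}=\lambda_{n-1,0}\Phi_{n-1,0}$. The coefficient of $t^{n-1}$ in $\Phi_{n-1,0}$ is $1-c$, and that of $t^n$ in $\Phi_{n,1}$ is $1+c$. So the minor with rows $0,1$ and columns $n-1,n$ equals $\lambda_{n-1,0}(1-c^2)$. This proves (c).
\end{proof}

When all $\lambda_{m,l}$ equal $1$, the polynomials at the gates are $t^p(1+t)^p(1+2t)^\varepsilon$. This is the basis through which Gal \cite{G} factors $M_d$.

Other weights give an explicit $q$-analogue of Bj\"orner's conjecture, in terms of Gaussian binomial coefficients. At $q=1$ the entries below become $2^{d+1-j}m_{ij}$.

\begin{corollary}
For $0\le i\le\delta$ and $0\le j\le d$, put $e=d+1-j$ and
\[
m_{ij}(q)=\qbin{d+1-i}{e}\prod_{s=0}^{e-1}(q^i+q^s)-\qbin{i}{e}\prod_{s=0}^{e-1}(q^{d+1-i}+q^s).
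\]
Every minor of the matrix $(m_{ij}(q))$ has nonnegative coefficients as a polynomial in $q$. It is nonzero exactly when (\ref{crit}) holds.
\end{corollary}

\begin{proof}
Take $\lambda_{m,l}=q^l+q^{m-l}$. It suffices to show that the coefficient of $t^{m-e}$ in $R_{m,l}$ is $\qbin{m-l}{e}\prod_{s=0}^{e-1}(q^l+q^s)$. This is clear if $e=0$ or $l=m$. For $e\ge1$, put $N=m-l$ and cancel $\prod_{s=0}^{e-2}(q^l+q^s)$. The recursion (\ref{rec}) becomes
\[
(q^l+q^{e-1})\qbin{N+1}{e}=(q^{l+e}+q^{e-1})\qbin{N}{e}+(q^l+q^N)\qbin{N}{e-1},
\]
which is $q^l$ times one $q$-Pascal identity plus $q^{e-1}$ times the other.
\end{proof}

\section{Eulerian matrices and symmetric weights}

Let $A=(a_{m,j})_{0\le m,j\le n}$ be a real lower triangular matrix with ones on the diagonal, and let $D$ be the diagonal matrix with entries $(-1)^m$. We call $A$ \emph{Eulerian} if $A^{-1}=DAD$. Suppose that in a polytope every face of dimension $m-1$ has exactly $a_{m,j}$ faces of dimension $j-1$. Euler's relation for the intervals of the face lattice then gives $\sum_j(-1)^{m-j}a_{m,j}a_{j,i}=0$ for $i<m$, so $A$ is Eulerian. The simplex gives Pascal's triangle.

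For an array $\lambda$, let $A^\lambda$ be the matrix whose row $m$ lists the coefficients of $R_{m,0}$. By Whitney's theorem, in the form given in \cite[Theorem 2.1]{BS}, the matrices $A^\lambda$ with $\lambda\ge0$ are exactly the totally nonnegative lower unitriangular matrices. We show that Euler's relation corresponds to the symmetry of $\lambda$. The \emph{corner minors} of $A$ are those with rows $m+1-l,\dots,m+1$ and columns $0,\dots,l$, where $0\le l\le m<n$.

\begin{theorem}\label{euler}
If $\lambda$ is symmetric, then $A^\lambda$ is Eulerian. Conversely, let $A$ be an Eulerian matrix.
\begin{enumerate}
\item[(a)] If no corner minor of $A$ vanishes, then $A=A^\lambda$ for a unique array $\lambda$. This array is symmetric, and the following are equivalent: $A$ is totally nonnegative; all $\lambda_{m,l}$ are positive; $M_d^\lambda$ is totally nonnegative for all $0\le d<n$.
\item[(b)] If $A$ is totally nonnegative, then $A=A^\lambda$ for some symmetric nonnegative array $\lambda$, even if corner minors vanish. For any such array, $M_d^\lambda$ and $H_d^\lambda$ are totally nonnegative for all $d<n$.
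\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be the linear map on polynomials of degree at most $n$ given by $\sigma(t^m)=(-1)^m\sum_ja_{m,j}t^j$. The matrix is Eulerian exactly when $\sigma^2$ is the identity. Suppose that its rows $0,\dots,m$ agree with those of $A^\lambda$, and that the rows $0,\dots,m-1$ of $\lambda$ are symmetric. Then
\begin{equation}\label{sigma}
\sigma(R_{m,l})=(-1)^mR_{m,m-l}\qquad\text{for }0\le l\le m.
\end{equation}
Indeed, for $l=m$ this is the definition of $\sigma$. The other cases follow by induction, upwards on $m$ and downwards on $l$, if we apply $\sigma$ to (\ref{rec}) and compare with (\ref{mirror}). The case $l=0$ gives $\sigma^2(t^m)=t^m$, which proves the first assertion.

We need three facts about an arbitrary array. First, (\ref{rec}) gives
\begin{equation}\label{sum}
R_{m+1,0}-t^{m+1}=\sum_{l=0}^m\lambda_{m,l}R_{m,l}.
\end{equation}
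Second, $R_{m,l}$ is divisible by $t^l$, and its coefficient of $t^l$ is $\lambda_{l,l}\lambda_{l+1,l}\cdots\lambda_{m-1,l}$. Third, $A^\lambda$ is the matrix of paths from $(m,0)$ to $(j,j)$ in $\Gamma_n$, weighted as before with $c=0$. For a corner minor there is only one family of disjoint paths: for $r=0,\dots,l$, the path from $(m+1-l+r,0)$ is forced to run horizontally to column $r$ and then vertically. By Lemma~\ref{lgv}, this minor equals
\begin{equation}\label{corner}
\prod_{r=0}^{l}\ \prod_{p=r}^{m-l+r}\lambda_{p,r},
\end{equation}
which is $\lambda_{m,l}$ times a product of entries from earlier rows of $\lambda$.

To prove (a), we construct $\lambda$ row by row. Suppose that its rows $0,\dots,m-1$ have been found, and that they are symmetric and free of zeros. By the second fact, $R_{m,0},\dots,R_{m,m}$ form a basis of the polynomials of degree at most $m$. By (\ref{sum}), we obtain row $m+1$ of $A$ if and only if the $\lambda_{m,l}$ are the coordinates of $u=\sum_{j\le m}a_{m+1,j}t^j$ in this basis. They are nonzero by (\ref{corner}). Since $u=(-1)^{m+1}\sigma(t^{m+1})-t^{m+1}$ and $\sigma^2$ is the identity, we have $\sigma(u)=(-1)^mu$. Now (\ref{sigma}) gives $\lambda_{m,l}=\lambda_{m,m-l}$.

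If $A$ is totally nonnegative, its corner minors are positive, and (\ref{corner}) shows by induction on $m$ that all $\lambda_{m,l}$ are positive. If they are positive, then $A$ and the matrices $M_d^\lambda$ are totally nonnegative by Lemma~\ref{lgv} and Theorem~\ref{main}. Finally, the entry $(i,i)$ of $M_d^\lambda$ is $\lambda_{i,i}\cdots\lambda_{d,i}$. If these entries are nonnegative for all $d<n$ and $i\le d/2$, then induction on $d$ and symmetry show that all $\lambda_{d,i}$ are positive.

For (b), let $B_\eta=\bigl(\binom mj\eta^{m-j}\bigr)$ be the matrix of the constant array $\eta>0$. It is Eulerian and totally nonnegative, and its corner minors are positive. The matrix $A_\eta=B_\eta AB_\eta$ is Eulerian, since $DA_\eta D=B_\eta^{-1}A^{-1}B_\eta^{-1}$. By the Cauchy--Binet formula it is totally nonnegative, and each of its minors is at least the corresponding minor of $B_\eta$, because the principal minors of $A$ and $B_\eta$ equal $1$. By (a), $A_\eta$ comes from a positive symmetric array $\lambda(\eta)$. By (\ref{sum}), row $m$ of this array sums to the entry $(m+1,m)$ of $A_\eta$. So $\lambda(\eta)$ stays bounded as $\eta\to0$, and any limit point is a symmetric nonnegative array $\lambda$ with $A^\lambda=A$. The last statement follows from Theorem~\ref{main}(a).
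\end{proof}

The matrices $M_d^\lambda$ and $H_d^\lambda$ play the same role for other kinds of faces as $M_d$ and $H_d$ do for simplices. Let $\lambda$ be positive and symmetric, with $n=d+1$. Let $P$ be a $d$-polytope whose proper faces have the face numbers in rows $0,\dots,d$ of $A^\lambda$, and write
\[
\sum_{j=0}^df_{j-1}t^j=\sum_{l=0}^dh_lR_{d,l}.
\]
Replacing the last row of $A^\lambda$ by $(f_{-1},\dots,f_{d-1},1)$ gives another Eulerian matrix, so the argument in (a) shows that $h_l=h_{d-l}$. By (\ref{rec}), row $i$ of $M_d^\lambda$ lists the coefficients of $\sum_{l=i}^{d-i}\lambda_{d,l}R_{d,l}$. Hence
\[
f=(h_0,\dots,h_\delta)\cdot H_d^\lambda=g\cdot M_d^\lambda,\qquad\text{where }g_0+\dots+g_i=h_i/\lambda_{d,i}.
\]
Cubes correspond to $\lambda_{m,0}=\lambda_{m,m}=1$ and $\lambda_{m,l}=2$ for $0<l<m$. The numbers $h_i/\lambda_{d,i}$ then form Adin's cubical $h$-vector \cite{A}, divided by $2^{d-1}$. If instead $\lambda_{m,l}=1$ for $m<d$ and $\lambda_{d,l}=\binom dl$, the $g_i$ are the normalized differences studied by Klee and Novik \cite{KN} for balanced polytopes.

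Theorem~\ref{euler}(a) shows that total nonnegativity of $A$ cannot be dropped for Eulerian matrices in general. We do not know whether it is automatic when $A$ comes from a convex polytope.

\section{Sign changes and face numbers}

For a real vector $x$, let $S^-(x)$ be the number of sign changes after the zeros are deleted. Let $S^+(x)$ be the largest number of sign changes that can be obtained by giving signs to the zeros. Write $x[p,q]=(x_p,\dots,x_q)$. The classical variation diminishing property \cite{K} says that $S^-(vN)\le S^-(v)$ for every totally nonnegative matrix $N$. Knowing which minors vanish, we can replace this inequality by a complete description.

\begin{theorem}\label{signs}
Let $N$ be $M_d^\lambda$ or $H_d^\lambda$, where $\lambda$ is positive and symmetric. Let $x=(x_0,\dots,x_\delta)$ and $y=(y_0,\dots,y_d)$ be nonzero vectors with entries in $\{-1,0,1\}$. Let $a$ be the first index with $x_a\ne0$, and $b$ the last index with $y_b\ne0$. There is a real vector $v$ with $\sgn v=x$ and $\sgn(vN)=y$ if and only if
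\begin{enumerate}
\item[(i)] $y_j=0$ for $j<a$, $y_a=x_a$, and $d-b$ is even;
\item[(ii)] $S^+(y[a,m])\le S^-(x[a,m])$ for $a\le m\le\min(b,\delta)$;
\item[(iii)] $S^+(y[j,b])\le(b-j)/2$ for $a\le j\le b$;
\item[(iv)] $S^+(y[a,b])+(d-b)/2\le S^-(x)$.
\end{enumerate}
If $x_0=0$, these conditions hold if and only if there are simplicial $d$-polytopes $P$ and $Q$ with
\[
\sgn\bigl(g(P)-g(Q)\bigr)=x\qquad\text{and}\qquad\sgn\bigl(f(P)-f(Q)\bigr)=y.
\]
\end{theorem}

\begin{proof}
Write $w=vN$ and $\varepsilon=d-2\delta$. We begin with three consequences of (\ref{crit}). The entry $(i,j)$ of $N$ is positive for $i\le j$ and zero otherwise. For each $i\le\delta$, the minor with rows $i,\dots,\delta$ and columns $2i+\varepsilon,2i+\varepsilon+2,\dots,d$ is nonzero. The last $2p$ columns have rank at most $p$, so column $d-2p+1$ is a combination of the $p$ independent columns $d-2p+2,d-2p+4,\dots,d$. In particular, the index of the last nonzero entry of $w$ always has the parity of $d$.

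It follows that (i) and the inequality $b\ge2a+\varepsilon$ are necessary. This inequality also follows from (iv), since $S^-(x)\le\delta-a$. So we may assume both. Let $Y=\{w_{b+2},w_{b+4},\dots,w_d\}$, and let $V$ be the space of all $v$ with $v_i=0$ for $i<a$ on which the linear forms in $Y$ vanish. Then $w_j=0$ on $V$ for $j<a$ and for $j>b$, and $V$ has dimension
\[
\rho=\delta-a+1-(d-b)/2,\qquad\text{where }1\le\rho\le b-a+1.
\]
Consider the ordered list of linear forms on $V$
\[
E=\bigl((-1)^{\delta-a}v_\delta,\dots,-v_{a+1},v_a,w_a,w_{a+1},\dots,w_b\bigr).
\]
We must decide whether some $v\in V$ gives these forms the signs
\[
X=\bigl((-1)^{\delta-a}x_\delta,\dots,-x_{a+1},x_a,y_a,y_{a+1},\dots,y_b\bigr).
\]
The following intervals of $E$ will be called \emph{blocks}, and each has a \emph{capacity} $\kappa$:
\[
\begin{array}{lll}
C_m=(\pm v_m,\dots,v_a,w_a,\dots,w_m),&\kappa=m-a+1,&a\le m\le\min(b,\delta);\\[2pt]
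T_j=(w_j,\dots,w_b),&\kappa=\lfloor\frac{b-j}2\rfloor+1,&a\le j\le b;\\[2pt]
E,&\kappa=\rho.&
\end{array}
\]

\emph{Step 1: a subset $Z$ of $E$ is linearly independent if and only if $|Z\cap U|\le\kappa(U)$ for every block $U$.}

First let $|Z|=\rho$. Up to a nonzero factor that does not depend on $Z$, the determinant of $Z$ on $V$ is the determinant of $Z$ followed by $Y$ in the variables $v_a,\dots,v_\delta$. By Laplace expansion, the latter equals the minor of $N$ with row set $I=\{i\in[a,\delta]:\pm v_i\notin Z\}$ and column set $J=\{j:w_j\in Z\cup Y\}$. Here the signs in $E$ cancel those of the expansion, and the empty minor is $1$. In particular, all nonzero determinants of $\rho$-subsets of $E$ have the same sign.

The inequalities $i_r\le j_r$ say that $|J\cap[a,m]|\le|I\cap[a,m]|$ for $a\le m\le\delta$. Equivalently, $Z\cup Y$ contains at most $m-a+1$ forms with index at most $m$. For $m>b$ this is automatic, since $\rho+(m-b)\le m-a+1$. For $m\le b$ it is the condition for $C_m$. The inequalities $j_r\le d-2(k-r)$ say that $|J\cap[j,d]|\le\lfloor(d-j)/2\rfloor+1$ for $a\le j\le d$. For $j>b$ this is automatic, and for $j\le b$ it is the condition for $T_j$. So Theorem~\ref{main}(b) settles the case $|Z|=\rho$.

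A smaller independent set extends to a basis within $E$, and so it respects the capacities. Conversely, suppose that $Z$ respects them and $|Z|<\rho$. Add the missing form $\pm v_i$ with the largest index. Apart from $E$, this affects only the blocks $C_m$ with $m\ge i$. The new set contains $\pm v_{m+1},\dots,\pm v_\delta$, so it has at most $\rho-(\delta-m)\le m-a+1$ elements in $C_m$. Repeating this, we reach a basis.

\emph{Step 2: the linear relation on a circuit, that is, on a minimal dependent subset of $E$, has alternating signs.}

By Step 1, a circuit $Z$ consists of $\kappa(U)+1$ elements of some block $U$. Since $U$ has rank at most $\kappa(U)$, it is spanned by $Z$. We can therefore extend $Z$, using elements outside $U$, to a set of $\rho+1$ forms of rank $\rho$. The elements of $Z$ are consecutive in this set. The claim now follows from Cramer's rule, because all nonzero determinants have the same sign.

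\emph{Step 3: the signs $X$ are attained if and only if $S^+(X|_U)<\kappa(U)$ for every block $U$.}

We use the following form of Farkas' lemma \cite[Theorem 22.6]{R}. The signs $X$ fail to be attained exactly when some circuit $Z$ carries a relation $\sum_{e\in Z}\alpha_ee=0$ in which the numbers $\alpha_eX_e$ are nonnegative and not all zero. Call a set $Z$ \emph{alternating} if $S^+(X|_Z)=|Z|-1$. By Step 2, $X$ is attained if and only if it vanishes on every alternating circuit.

If $S^+(X|_U)<\kappa(U)$ for all blocks, there is no alternating circuit, so $X$ is attained. Now suppose that $X$ is attained, and that some block $U$ contains an alternating set $Z$ of size $\kappa(U)+1$. Choose them with $\kappa(U)$ minimal. A dependent proper subset of $Z$ would exceed the capacity of a block $U'$ with $\kappa(U')<\kappa(U)$. The set $Z\cap U'$ consists of consecutive elements of $Z$, so it would be alternating, contrary to minimality. Hence $Z$ is a circuit, and $X$ vanishes on it. As $Z$ spans $U$, the vector $X$ vanishes on all of $U$. This is impossible, since every block contains $w_a$ or $w_b$.

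It remains to translate Step 3. Changing every second sign of a nonzero vector $z$ of length $p+1$ gives a vector with $S^+=p-S^-(z)$. Since $x_a=y_a\ne0$, we get
\begin{align*}
S^+(X|_{C_m})&=m-a-S^-(x[a,m])+S^+(y[a,m]),\\
S^+(X)&=\delta-a-S^-(x)+S^+(y[a,b]).
\end{align*}
So the conditions for $C_m$, $T_j$ and $E$ are (ii), (iii) and (iv).

Finally let $N=M_d$ and $x_0=0$. Two polytopes $P$ and $Q$ give the vector $v=g(P)-g(Q)$. Conversely, the sign conditions on $v$ are homogeneous and have integer coefficients, so if they have a solution, they have an integer solution. Take an integer $L\ge2\max|v_i|$ and put $g=(1,\delta L,(\delta-1)L,\dots,L)$. After their initial $1$, both $g$ and $g+v$ are nonnegative and weakly decreasing, so they are $M$-sequences. By \cite{BL} they are the $g$-vectors of simplicial $d$-polytopes $Q$ and $P$.
\end{proof}

We end with an application that involves two sign changes. Fix integers $u\ge1$ and $1\le p\le\delta$. Let $Q$ be a simplicial $d$-polytope with $g_i(Q)=\binom{u+i-1}{i}$ for $i\le p$ and $g_i(Q)=0$ for $i>p$. Stacked polytopes have $p=1$ and cyclic polytopes have $p=\delta$. These two cases are treated in \cite{B}.

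\begin{corollary}
For every simplicial $d$-polytope $P$, the dimensions $j$ with $f_j(P)<f_j(Q)$ form an interval, possibly empty.
\end{corollary}

\begin{proof}
Let $x$ and $y$ be the signs of $g(P)-g(Q)$ and $f(P)-f(Q)$. We may assume that they are nonzero. In an $M$-sequence, $g_i\le\binom{u+i-1}{i}$ with $i\ge1$ implies $g_{i+1}\le\binom{u+i}{i+1}$. So $x_1,\dots,x_\delta$ splits into a positive run, a nonpositive run and a nonnegative run, any of which may be empty. Thus $S^-(x)\le2$, and $S^-(x)\le1$ if $x_a=-1$. If the negative entries of $y$ were not consecutive, we would have $S^+(y[a,b])\ge2$, and $S^+(y[a,b])\ge3$ if $y_a=1$. This contradicts (i) and (iv).
\end{proof}

\end{document}
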